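\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\II}{\mathrm{II}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Exact logarithmic structure and convergent expansions at Dirichlet-Neumann junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the singular structure of solutions of the Helmholtz equation at a Dirichlet-Neumann junction on a smooth boundary. A theorem of Akhmetgaliyev and Bruno asserts that, in the plane, the expansion at such a junction has no logarithms. We show that for a singular solution this holds if and only if the wavenumber is zero or the curvature vanishes to infinite order at the junction. In all other cases every power of the logarithm occurs. We compute the exact order and the coefficient with which each power first appears, both in the solution and in its single-layer density. For analytic curves and data we prove that the complete expansions converge. In dimensions three and higher, all solutions are free of logarithms exactly when the second fundamental form vanishes to infinite order along the junction.
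\end{abstract}

\section{Introduction}

The subject of this paper is the behavior of solutions of the Zaremba problem
\begin{equation}\label{eq:Z}
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\Gamma_D,\qquad \partial_\nu u=g\ \text{ on }\Gamma_N
\end{equation}
near the junction $\Sigma$ between the Dirichlet and Neumann parts of the smooth boundary $\Gamma$ of a domain $\Omega\subset\R^n$. Solutions are singular at $\Sigma$ even for smooth data, and high-order numerical methods depend on the precise form of the singularity.

In the plane, Wigley's expansions~\cite{W64,W70} allow both half-integer powers and logarithms. Akhmetgaliyev and Bruno~\cite[Theorems 4.2 and 4.3]{AB} state that the logarithms are absent on smooth boundaries, both from $u$ and from its single-layer density. This statement underlies the solvers in~\cite{AB,ABN}. It needs correction. If the boundary has curvature $\kappa_0$ at the junction and the singular part of $u$ begins with $a\,r^{1/2}\sin(\theta/2)$, then $u$ also contains the term
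\begin{equation}\label{eq:firstlog}
\frac{4ak^2\kappa_0}{105\pi}\;r^{7/2}\log r\,\sin\frac{7\theta}{2}.
\end{equation}
We find the exact range of validity of the logarithm-free expansions and replace them, outside that range, by expansions which are sharp in every power of the logarithm. We also prove convergence in the analytic planar case, and we decide in every dimension which boundaries produce logarithms.

Earlier work on the form of the singularity includes that of Lewy~\cite{Lewy} (1950: developments of harmonic functions where two analytic boundary conditions meet), Lehman~\cite{Lehman} (1959: elliptic equations at analytic corners), Kondrat'ev~\cite{K} (1967: general power-logarithmic asymptotics; see~\cite{Dauge} for edges), and Mghazli~\cite{Mg} (1992: singularities at Dirichlet-Robin junctions). The general theory gives asymptotic series and leaves open which logarithms are present. Costabel, Dauge and Duduchava~\cite{CDD} proved that there are none at a crack carrying the same condition on both faces, and Grubb~\cite{G} developed the related theory of $\mu$-transmission operators. Fall, Felli, Ferrero and Niang~\cite{FFFN} obtained the leading term and unique continuation at a planar junction, together with an example of a logarithm caused by a boundary of low regularity. We are not aware of an earlier determination of the logarithms for~\eqref{eq:Z} on smooth boundaries, or of a convergence proof on curved boundaries when $k\ne0$.

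Our method combines Lewy's idea of continuation around the junction with Volterra operators of Vekua type~\cite{V}. The logarithms are produced by the difference of two formal Dirichlet-to-Neumann operators. The vanishing of this difference plays the role of the symbol conditions in~\cite{CDD,G}. Its non-vanishing parallels the failure of point-to-point reflection for the Helmholtz equation across curved arcs, found by Khavinson and Shapiro~\cite{KS}.

Section~\ref{sec:prelim} fixes notation. The planar theorems are stated and proved in Section~\ref{sec:plane}, and Section~\ref{sec:high} treats higher dimensions. Section~\ref{sec:FC} draws consequences for Fourier Continuation, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} checks~\eqref{eq:firstlog} on the disc by a short independent computation.

\section{Preliminaries}\label{sec:prelim}

All of our arguments are local. The junction $\Sigma$ is a smooth hypersurface of $\Gamma$ (a point if $n=2$). We fix a small ball centered on $\Sigma$, and use $\Omega$, $\Gamma$, $\Sigma$ for the parts of these sets in that ball.

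\begin{remark}
The following conventions apply. Smooth means $C^\infty$, the number $k$ is complex, and $\nu$ is the unit normal pointing into $\Omega$. A \emph{solution} is a weak solution $u\in H^1(\Omega)$ of~\eqref{eq:Z} whose data $f,g$ are restrictions of smooth functions on $\Gamma$. It is \emph{singular} if it is not smooth up to $\Gamma$. A function is \emph{flat} on a set if it vanishes there with all its derivatives.
\end{remark}

We use coordinates $(s,y,t)$, $t\in\R^{n-2}$, in which $\Omega=\{y>0\}$, $\Gamma_D=\{y=0,\ s>0\}$, $\Gamma_N=\{y=0,\ s<0\}$, and $\partial_\nu=\partial_y$ on $\Gamma$. We write $\xi=s+iy=re^{i\theta}$ and $\Delta_0=\partial_s^2+\partial_y^2=4\partial_\xi\partial_{\bar\xi}$.

For $n\ge3$ we take Fermi coordinates, so that $y$ is the signed distance to $\Gamma$ and $s$ is the signed distance to $\Sigma$ within $\Gamma$. We put $P=\Delta+k^2$.

For $n=2$ we identify the plane with $\C$, with variable $z$. After an isometry, $\Gamma$ has an arclength parametrization $\gamma(s)$ with $\gamma(0)=0$, $\gamma'=e^{i\vartheta}$, $\vartheta(0)=0$ and $\nu=i\gamma'$. The curvature is $\kappa=\vartheta'$. We set $z=w(\xi)$, where $w$ is a smooth function with Taylor series $\sum_j(iy)^j\gamma^{(j)}(s)/j!$ in $y$. If $\gamma$ is analytic we take its holomorphic extension. Since $\partial_{\bar\xi}w$ is flat on $y=0$, the operator $P=|\partial_\xi w|^2(\Delta+k^2)$ equals $\Delta_0+K$ up to flat coefficients, where $K=k^2|\partial_\xi w|^2$. The Taylor series at $0$ of $K(s,\pm y)$ are
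\begin{equation}\label{eq:K}
K_\pm=k^2\exp\big(\pm i(\vartheta(\xi)-\vartheta(\bar\xi))\big).
\end{equation}

In every dimension $P=\Delta_0+Q$, where the coefficients of $\partial_s^2$, $\partial_s\partial_y$ and $\partial_y^2$ in $Q$ vanish on $\Sigma$. The homogeneous boundary conditions are
\begin{equation}\label{eq:BC}
v=0\ \text{ for }\theta=0,\qquad \partial_\theta v=0\ \text{ for }\theta=\pi.
\end{equation}

We write $v\in\cC^\alpha$ if $v$ and all its derivatives with respect to $r\partial_r$, $\partial_\theta$, $\partial_t$ are $O(r^{\alpha-\epsilon})$ as $r\to0$, for every $\epsilon>0$ and locally uniformly in $t$. Thus $Q\cC^\alpha\subset\cC^{\alpha-1}$. A term of \emph{degree} $\alpha$ is $r^\alpha$ times a polynomial in $\log r$ with coefficients smooth in $(\theta,t)$. For a formal sum $S=\sum S_\alpha$ of such terms, $S^{<N}$ is the part of degree less than $N$, and $v\sim S$ means that $v-S^{<N}\in\cC^N$ for all $N$. If $v\sim0$, then $v$ is smooth and flat on $\Sigma$. A \emph{Borel sum} of $S$ is a function $\sum\chi(N_\alpha r)S_\alpha\sim S$, where $\chi$ is a cutoff and $N_\alpha$ grows fast enough.

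We use the following case of Kondrat'ev's theorem~\cite{K}.

\begin{lemma}\label{lem:K}
Let $\alpha\in\frac12+\Z$. If $v\in\cC^\alpha$ satisfies~\eqref{eq:BC} and $\Delta_0v\in\cC^{\alpha-1}$, then $v-a(t)r^\alpha\sin\alpha\theta\in\cC^{\alpha+1}$ for some smooth function $a$.
\end{lemma}

Indeed, the exponents of $\Delta_0$ under~\eqref{eq:BC} are the elements of $\frac12+\Z$, all simple, and only $\alpha$ lies between $\alpha-\epsilon$ and $\alpha+1-\epsilon$. Kondrat'ev's decomposition is linear and continuous in weighted Sobolev norms of every order. It therefore commutes with derivatives in the parameter $t$, and Sobolev embedding gives the pointwise bounds.

Finally, as in~\cite{AB}, a \emph{conjugate} of $u$ is an $H^1$ solution $u^c$ of the Helmholtz equation in $\{y<0\}$ with the same trace as $u$ on $\Gamma$. The associated \emph{density} is
\begin{equation}\label{eq:psi}
\psi=\partial_\nu u^c-\partial_\nu u.
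\end{equation}
If $u$ is a single-layer potential, the same potential provides a conjugate, and~\eqref{eq:psi} is its density by the jump relations.

\section{Singularities of planar solutions and densities}\label{sec:plane}

Let $n=2$. If $k=0$ or $\kappa$ is flat at $0$, put $p=\infty$. Otherwise define $m\ge0$ and $p$ by
\[
\kappa(s)=\kappa_ms^m+O(s^{m+1}),\quad\kappa_m\ne0,\qquad p=m+3.
\]
For $p<\infty$ and $\lambda\in\{\frac12,\frac32,\dots\}$ put
\begin{equation}\label{eq:cj}
\lambda_j=\lambda+jp,\qquad
c_j=\frac1{j!}\Big(\frac{k^2\kappa_m}{2\pi}\Big)^j\,\prod_{l=1}^{j}\frac1{(\lambda_{l-1}+1)(\lambda_l-1)\lambda_l}\qquad(j\ge0).
\end{equation}
None of the $c_j$ is zero. We use the branch of $\arg z$ which tends to $0$ along $\Gamma_D$.

\begin{theorem}\label{th:u}
Let $u$ be a singular solution. There are $\lambda\in\{\frac12,\frac32,\dots\}$, $a\neq0$, a smooth function $u_\reg$ and formal power series $F_\pm$ such that
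\begin{equation}\label{eq:main}
u-u_\reg\sim\frac a{2i}\Big\{z^\lambda F_+(z,\bar z,z^p\log z)-\bar z^\lambda F_-(\bar z,z,\bar z^p\log\bar z)\Big\}.
\end{equation}
If $p=\infty$, the third variable is absent and $F_\pm(0,0)=1$. If $p<\infty$, then
\[
F_\pm(0,0,X)=\sum_{j\ge0}c_jX^j,
\]
so that for every $j$ the lowest-order term containing $(\log|z|)^j$ is
\begin{equation}\label{eq:lead}
a\,c_j\,|z|^{\lambda_j}(\log|z|)^j\sin(\lambda_j\arg z).
\end{equation}
For any given $\Gamma$ and $k$, every value of $\lambda$ occurs.
\end{theorem}

\begin{theorem}\label{th:psi}
Let $\psi$ be a density of the solution in Theorem~\ref{th:u}, and let $d=|s|$. There are a function $\psi_\reg$, smooth across the junction, and formal power series $G_D$, $G_N$ such that
\begin{equation}\label{eq:dens}
\psi-\psi_\reg\sim
\begin{cases}
d^{\lambda-1}\,G_D(d,d^p\log d)&\text{on }\Gamma_D,\\
d^{\lambda+p-1}\,G_N(d,d^p\log d)&\text{on }\Gamma_N.
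\end{cases}
\end{equation}
If $p=\infty$, the second variable of $G_D$ is absent and the series on $\Gamma_N$ is zero. If $p<\infty$, then
\[
G_D(0,X)=-2a\sum_{j\ge0}\lambda_jc_jX^j,\qquad
G_N(0,X)=-2\pi a\sum_{j\ge1}j\lambda_jc_j\sin(\pi\lambda_j)X^{j-1}.
\]
\end{theorem}

\begin{theorem}\label{th:conv}
Suppose that $\Gamma$ is analytic and that $f$ and $g$ extend analytically past the junction. Then $u_\reg$ and $\psi_\reg$ can be taken analytic, and~\eqref{eq:main} and~\eqref{eq:dens} are equalities near the junction. The series $F_\pm$, $G_D$, $G_N$ converge for all complex values of the logarithmic variable $X$ when the other variables lie in a fixed neighborhood of zero.
\end{theorem}

Theorem~\ref{th:psi} shows in particular that the density is of class $C^{2,1/2}$ up to the junction on the Neumann side. The terms $d^{-1/2}$, $d^{1/2}$ and $d^{3/2}$ allowed there in~\cite{AB} never occur.

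\begin{corollary}\label{cor:iff}
A solution has an expansion to all orders in powers of $z^{1/2}$ and $\bar z^{1/2}$ if and only if it is smooth, or $k=0$, or $\kappa$ is flat at the junction. The same criterion decides whether its density has an expansion in powers of $d^{1/2}$. If $k^2$ is real, every nonzero solution with $f=g=0$ is singular.
\end{corollary}

Thus, at a junction with $p<\infty$, every Zaremba eigenfunction and every total field in plane-wave scattering contains all powers of the logarithm. This applies to the disc and the kite of~\cite[Section 7]{AB}, for which $p=3$.

\subsection{Formal solutions}\label{sec:formal}

In this subsection $n\ge2$ is arbitrary. Let $\cA$ be the space of formal sums of terms
\[
c(t)\,\xi^\mu\bar\xi^{\,l}L^j,\qquad \mu\in\tfrac12+\Z,\quad l,j\in\{0,1,\dots\},\quad L=\log\xi,
\]
with smooth $c$, and with finitely many terms of degree $\mu+l$ below any bound. Let $\cH$ be the analogous space of sums of terms $c(t)s^\alpha L^j$, with $\alpha\in\frac12+\Z$ and $L=\log s$. The map $\tr:\cA\to\cH$ sets $\xi=\bar\xi=s$, and $\iota:\cH\to\cA$ replaces $s$ by $\xi$. Differential operators act through the Taylor series of their coefficients on $\Sigma$.

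Let $\partial_L$ differentiate only the powers of $L$. It commutes with all the operations just listed. For a polynomial $c(L)$ we have $\partial_\xi(\xi^\mu c)=\xi^{\mu-1}(\mu+\partial_L)c$. Since $\mu\ne0$, the operator $\partial_\xi$ is bijective on $\cA$, and likewise $\partial_s$ is bijective on $\cH$. Put $\partial_{\bar\xi}^{-1}\bar\xi^{\,l}=\bar\xi^{\,l+1}/(l+1)$ and
\[
T=-\tfrac14(1-\iota\tr)\,\partial_\xi^{-1}\partial_{\bar\xi}^{-1}.
\]

Let $Q_+=Q$, and let $Q_-$ be its image under the reflection $y\mapsto-y$. For $h\in\cH$ and $A\in\cA$, the equations $(\Delta_0+Q_\pm)A=0$, $\tr A=h$ are equivalent to $A=\iota h+TQ_\pm A$. Since $TQ_\pm$ raises degrees by at least one, they have the unique solution
\begin{equation}\label{eq:E}
A=E_\pm h=\sum_{l\ge0}(TQ_\pm)^l\iota h.
\end{equation}
We define $\Lambda_\pm=-i\tr\partial_yE_\pm$. As $-i\partial_y=\partial_s-2\partial_{\bar\xi}$,
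\begin{equation}\label{eq:Lambda}
\Lambda_\pm=\partial_s+R_\pm,\qquad R_\pm=\tfrac12\tr\partial_\xi^{-1}Q_\pm E_\pm .
\end{equation}
The operators $R_\pm$ do not lower degrees, so $\Lambda_\pm$ and $\Lambda_++\Lambda_-$ are injective. These operators commute with $\partial_L$, and therefore do not raise powers of $L$. We set
\[
\cD=\Lambda_--\Lambda_+,\qquad\cM=e^{2\pi i\partial_L},\qquad
U_h(r,\theta,t)=(E_+h)(r,\theta,t)-(E_-h)(r,-\theta,t).
\]
Then $PU_h=0$ formally, for $-\pi\le\theta\le\pi$.

Let $[h]_\pm$ be obtained from $h$ by the substitutions $s^\alpha\to e^{\pm i\pi\alpha}r^\alpha$, $L\to\log r\pm i\pi$. The powers of $\bar\xi$ in $\cA$ are integers, so the value of $A\in\cA$ at $\theta=\pm\pi$ is $[\tr A]_\pm$. Hence
\begin{equation}\label{eq:traces}
\begin{aligned}
U_h|_{\theta=0}&=0,& U_h|_{\theta=\pm\pi}&=\pm([h]_+-[h]_-),\\
\partial_yU_h|_{\theta=0}&=i(\Lambda_++\Lambda_-)h,\quad&\partial_yU_h|_{\theta=\pm\pi}&=i([\Lambda_+h]_\pm+[\Lambda_-h]_\mp).
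\end{aligned}
\end{equation}
Since $[q]_+=-[\cM q]_-$ for $q\in\cH$, the series $U_h$ satisfies~\eqref{eq:BC} if and only if
\begin{equation}\label{eq:mono}
(\cM-1)\Lambda_+h=\cD h .
\end{equation}
We call $h$ \emph{admissible} if it satisfies~\eqref{eq:mono} and has only positive degrees.

\begin{lemma}\label{lem:free}
For each $h_0\in\cH$ with positive degrees and no logarithms there is exactly one admissible $h$ with $h|_{L=0}=h_0$. The series $U_h$ is free of $\log r$ if and only if $\cD h_0=0$, and in that case $h=h_0$.
\end{lemma}

\begin{proof}
Write $h=\sum s^\alpha h_\alpha(t,L)$. The part of degree $\alpha-1$ of~\eqref{eq:mono} prescribes $(\cM-1)(\alpha+\partial_L)h_\alpha$ in terms of the $h_\beta$ with $\beta<\alpha$. On polynomials in $L$ this operator is onto, and its kernel consists of the constants. This proves the first statement.

If $\cD h_0=0$, then $h_0$ is admissible, so $h=h_0$ and $U_h$ has no logarithms. Conversely, if $U_h$ is free of $\log r$, then~\eqref{eq:traces} gives $(\Lambda_++\Lambda_-)\partial_Lh=0$. Thus $h=h_0$, and~\eqref{eq:mono} gives $\cD h_0=0$.
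\end{proof}

\begin{lemma}\label{lem:exp}
For each solution $u$ there are a smooth $u_\reg$ and an admissible $h$ with $u-u_\reg\sim U_h$. If $f=g=0$ one may take $u_\reg=0$. Conversely, each admissible $h$ defined on a neighborhood of the closure of $\Sigma$ arises from a solution.
\end{lemma}

\begin{proof}
The surface $\Gamma$ is noncharacteristic. Solving the Cauchy problem in powers of $y$ and using Borel's lemma, we obtain a smooth $u_\reg$ with Cauchy data $(f,g)$ and with $Pu_\reg$ flat on $\Gamma$. Then $v=u-u_\reg$ satisfies~\eqref{eq:BC}, and $Pv$ is smooth and flat on $\Sigma$.

Translations in $t$ preserve the Dirichlet condition, so the difference-quotient argument in the weak formulation gives $\partial_t^\beta v\in H^1$ locally, for all $\beta$. A ball of radius $r/2$ centered at distance $r$ from $\Sigma$ meets at most one of $\Gamma_D$, $\Gamma_N$. Moreover $[P,\partial_t^\beta]v$ is a sum of second-order operators applied to $\partial_t^{\beta'}v$ with $|\beta'|<|\beta|$. Rescaled elliptic estimates and induction on $|\beta|$ therefore give $|\nabla^l\partial_t^\beta v|\le C_{l\beta}\,r^{-n/2-l}$. Thus $v\in\cC^{-n/2}$.

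Suppose that $v-U_h^{<\alpha}\in\cC^\alpha$ for some $\alpha\in\frac12+\Z$ and some admissible $h$. This holds with $h=0$ when $\alpha\le-n/2$. The function $v_1=v-U_h^{<\alpha+1}$ lies in $\cC^\alpha$, satisfies~\eqref{eq:BC}, and has $Pv_1\in\cC^{\alpha-1}$. Hence $\Delta_0v_1=Pv_1-Qv_1\in\cC^{\alpha-1}$, and Lemma~\ref{lem:K} gives
\[
v_1-a(t)r^\alpha\sin\alpha\theta\in\cC^{\alpha+1}.
\]
If $\alpha<0$, then $a=0$ because $v\in H^1$. If $\alpha>0$, we add $a(t)s^\alpha/(2i)$ to $h_0$. This leaves $U_h^{<\alpha}$ unchanged and adds $a(t)r^\alpha\sin\alpha\theta$ in degree $\alpha$. In both cases the supposition now holds for $\alpha+1$, and induction produces $h$.

Conversely, let $\widetilde U$ be a Borel sum of $U_h$. It lies in $H^1$ and satisfies~\eqref{eq:BC}, and $(\Delta+k^2)\widetilde U$ is smooth up to $\Gamma$. Extend this last function to an element of $C_c^\infty(\R^n)$, convolve it with a fundamental solution of $\Delta+k^2$, and subtract the resulting smooth function from $\widetilde U$. The difference is the required solution.
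\end{proof}

The next lemma obtains all the leading logarithms from the first term of $\cD$.

\begin{lemma}\label{lem:weight}
Let $p\ge1$ be an integer. Suppose that $\cD$ raises degrees by at least $p-1$, and that for all $\alpha>0$ and all smooth $c(t)$,
\[
\cD(c\,s^\alpha)=2\pi i\,\delta(\alpha,t)\,c\,s^{\alpha+p-1}+\text{terms of higher degree}.
\]
Let $h=\sum h_{\alpha j}(t)s^\alpha L^j$ be admissible, with degrees at least $\lambda\in\{\frac12,\frac32,\dots\}$, and put $\lambda_j=\lambda+jp$. Then $h_{\alpha j}=0$ for $\alpha<\lambda_j$, and the coefficients $\eta_j=h_{\lambda_j,j}$ satisfy
\begin{equation}\label{eq:rec}
j\lambda_j\eta_j=\delta(\lambda_{j-1},t)\,\eta_{j-1}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$ consider the coefficient of $s^{\alpha-1}L^{j-1}$ in~\eqref{eq:mono}. On the left, only the $h_{\beta l}$ with $\beta\le\alpha$ and $l\ge j$ contribute, and $h_{\alpha j}$ contributes $2\pi i\,j\alpha h_{\alpha j}$. On the right, only those with $\beta\le\alpha-p$ and $l\ge j-1$ contribute. All these indices satisfy $\beta-lp\le\alpha-jp$, with equality only for $(\alpha,j)$ on the left and $(\alpha-p,j-1)$ on the right.

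Suppose that some $h_{\alpha j}$ with $\alpha<\lambda_j$ is nonzero. Choose one with $\alpha$ minimal, and then with $j$ maximal. Then $j\ge1$, all the other contributions vanish, and so $h_{\alpha j}=0$, a contradiction.

Now take $\alpha=\lambda_j$. Only $\eta_j$ and $\eta_{j-1}$ contribute. As $\cD$ commutes with $\partial_L$, the coefficient of $L^{j-1}$ in $\cD(c\,s^\beta L^{j-1})$ is $\cD(c\,s^\beta)$. This gives~\eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:u}}

We return to $n=2$, where $Q_\pm$ acts on $\cA$ as multiplication by the series $K_\pm$ of~\eqref{eq:K}.

\begin{lemma}\label{lem:D2}
If $p=m+3<\infty$, the hypothesis of Lemma~\ref{lem:weight} holds with
\[
\delta(\alpha)=\frac{k^2\kappa_m}{2\pi(\alpha+1)(\alpha+p-1)}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:K},
\[
K_--K_+=-\frac{2ik^2\kappa_m}{m+1}\big(\xi^{m+1}-\bar\xi^{\,m+1}\big)+\text{terms of higher degree}.
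\]
The operator $E_--\iota$ raises degrees by at least $2$, and
\[
E_--E_+=(1-TK_+)^{-1}T(K_--K_+)E_-
\]
raises them by at least $m+3$. By~\eqref{eq:Lambda}, $\cD$ therefore equals $\frac12\tr\partial_\xi^{-1}(K_--K_+)\iota$ up to an operator that raises degrees by more than $m+2$. So $\cD$ raises degrees by at least $m+2=p-1$, and the first term of $\cD s^\alpha$ is
\[
-\frac{ik^2\kappa_m}{m+1}\Big(\frac1{\alpha+m+2}-\frac1{\alpha+1}\Big)s^{\alpha+m+2}=2\pi i\,\delta(\alpha)s^{\alpha+p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:u}]
Take $h$ from Lemma~\ref{lem:exp}. Since $u$ is singular, $h\ne0$. Let $\lambda$ be its lowest degree.

Suppose first that $p<\infty$. By Lemmas~\ref{lem:weight} and~\ref{lem:D2},
\begin{equation}\label{eq:h}
h\in s^\lambda\,\C[[s,s^pL]],\qquad \eta_j=\frac{a\,c_j}{2i},\qquad\text{where }a=2i\eta_0\ne0.
\end{equation}
The operators $TK_\pm$ raise the exponent of $\xi$ by at least one and do not raise the power of $L$. By~\eqref{eq:E}, $E_\pm h$ is thus $\xi^\lambda$ times a power series in $(\xi,\bar\xi,\xi^pL)$ whose value at $(0,0,X)$ is $\sum\eta_jX^j$. This is~\eqref{eq:main} with $\xi$ in place of $z$.

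If $p=\infty$, then $K_+=K_-$ and $\cD=0$. By Lemma~\ref{lem:free}, $h$ has no logarithms, and the same argument applies without the third variable.

The Taylor series of $w^{-1}$ has the form $z\,\omega(z)$ with $\omega(0)=1$. The substitutions
\begin{equation}\label{eq:subst}
\xi=z\omega,\qquad\xi^\lambda=z^\lambda\omega^\lambda,\qquad\xi^p\log\xi=\omega^p\,(z^p\log z+z^p\log\omega)
\end{equation}
and their conjugates preserve the form of the expansion and the series $F_\pm(0,0,X)$. Writing $\log z=\log|z|+i\arg z$ gives~\eqref{eq:lead}. Every $\lambda$ occurs, by Lemmas~\ref{lem:free} and~\ref{lem:exp} with $h_0=s^\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:psi}}

The point of the proof is that the singular part of $u^c$ is minus the continuation of the singular part of $u$ across $\Gamma_D$.

\begin{proof}[Proof of Theorem~\ref{th:psi}]
Let $\widetilde U$ be a Borel sum of $U_h$ on $-\pi\le\theta\le\pi$. Then $u-\widetilde U$ is smooth for $y\ge0$. By~\eqref{eq:traces}, $\widetilde U$ vanishes at $\theta=0$ and takes opposite values at $\theta=\pm\pi$. Hence the $H^1$ function $u^c+\widetilde U$ on $\{y<0\}$ has the same smooth trace as $u-\widetilde U$. Also $P(u^c+\widetilde U)$ is smooth for $y\le0$. By regularity for the Dirichlet problem, $u^c+\widetilde U$ is smooth for $y\le0$. We put
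\[
\psi_\reg=\big(\partial_y(u^c+\widetilde U)-\partial_y(u-\widetilde U)\big)\big|_{y=0}.
\]
From~\eqref{eq:psi}, \eqref{eq:traces} and the Neumann condition $[\Lambda_+h]_++[\Lambda_-h]_-=0$ we obtain
\begin{equation}\label{eq:psih}
\psi-\psi_\reg\sim
\begin{cases}
-2i(\Lambda_++\Lambda_-)h&\text{on }\Gamma_D,\\
-i\big([\cD h]_+-[\cD h]_-\big)&\text{on }\Gamma_N.
\end{cases}
\end{equation}
This proves the theorem for $p=\infty$.

Let $p<\infty$. By~\eqref{eq:Lambda} and~\eqref{eq:h}, $L^j$ occurs in $\Lambda_\pm h$ only in degrees at least $\lambda_j-1$, and the coefficient of $s^{\lambda_j-1}L^j$ is $\lambda_jac_j/(2i)$. This gives $G_D$. By~\eqref{eq:mono}, $L^{j-1}$ occurs in $\cD h$ only in degrees at least $\lambda_j-1$, and the coefficient of $s^{\lambda_j-1}L^{j-1}$ is $\pi aj\lambda_jc_j$. In~\eqref{eq:psih} this coefficient is multiplied by $2\sin\pi(\lambda_j-1)=-2\sin\pi\lambda_j$, which gives $G_N$.
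\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $u$ is smooth, so are $u^c$ and $\psi$. For singular $u$ the criterion follows from Theorems~\ref{th:u} and~\ref{th:psi}, because power-logarithmic expansions are unique. Replacing $d$ by the chord length used in~\cite{AB} only multiplies it by a positive smooth factor.

Now let $k^2$ be real and $f=g=0$. If $u$ is smooth, then $h=0$ in Lemma~\ref{lem:exp}, so $u$ is flat at the junction. By~\cite[Theorem 1.1]{FFFN}, a nonzero real solution of the homogeneous mixed problem with bounded potential vanishes only to finite order at a junction on a $C^{2,\delta}$ curve. Hence the real and imaginary parts of $u$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

We prove a more precise result: the series converges on every half-disc on which the homogeneous problem holds, up to the radius of convergence of $\gamma$.

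\begin{lemma}\label{lem:conv}
Let $\gamma$ be holomorphic for $|\xi|<\rho$. Let $v\in H^1$ solve $(\Delta_0+K)v=0$ and~\eqref{eq:BC} in the upper half-disc of radius $\rho$. Then $v=U_h$ there for an admissible $h$, and the coefficients $c_{\mu lj}$ of $E_\pm h$ satisfy
\begin{equation}\label{eq:bound}
\sum 4^jj!\,\epsilon^{\mu+l}\,|c_{\mu lj}|<\infty\qquad\text{for all }0<\epsilon<\rho.
\end{equation}
\end{lemma}

\begin{proof}
The function $v_\epsilon(\xi)=v(\epsilon\xi)$ solves the same problem on the unit half-disc, with potential $\epsilon^2K(\epsilon\xi,\epsilon\bar\xi)$. This potential has absolutely summable Taylor coefficients, depends holomorphically on the complex parameter $|\epsilon|<\rho$, and vanishes for $\epsilon=0$. We form all operators with it. We first construct a family of convergent solutions and then show that $v_\epsilon$ belongs to it.

\emph{Step 1: convergent solutions.} On series with $\mu\ge-\frac12$ use the norm $\sum4^jj!\,|c_{\mu lj}|$, and use the corresponding norm on $\cH$. Then $\|\partial_L\|\le\frac14$, integration $I_L$ from $0$ in $L$ has norm $4$, and $\tr$, $\iota$, $\cM$ and multiplication by $K_\pm$ are bounded. The Taylor series of $\beta(x)=x/(e^{2\pi ix}-1)$ has radius of convergence $1$. Hence $J=I_L\,\beta(\partial_L)$ is a bounded right inverse of $\cM-1$.

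For $\mu\ge\frac12$ we have $\|(\mu+1+\partial_L)^{-1}\|\le(\mu+\frac34)^{-1}$ and $(\mu+\frac34)(l+1)\ge\mu+l$. So $T$ has norm at most $1/(2N)$ on such terms of degree at least $N$, and $\partial_\xi T$, $\partial_{\bar\xi}T$ are bounded. Since $TK_\pm$ raises degrees by at least two, $\|(TK_\pm)^l\|\le C^l/l!$ on series with $\mu\ge\frac12$. Thus $E_\pm$ and $R_\pm$ are bounded on series with positive degrees. Similarly,
\[
S=\partial_s^{-1}J(R_--\cM R_+)
\]
raises degrees by at least two and has norm $O(1/N)$ on degrees at least $N$. Hence $\|S^l\|\le C^l/l!$, and $\partial_sS$ is bounded. All bounds are locally uniform in $\epsilon$.

For $b=(b_\alpha)\in\ell^1$, indexed by $\alpha=\frac12,\frac32,\dots$, put
\[
h_0=\frac1{2i}\sum_\alpha b_\alpha s^\alpha,\qquad h=\sum_{l\ge0}S^lh_0.
\]
Each degree receives finitely many contributions, so $h\in\cH$. From $h=h_0+Sh$ we get $(\cM-1)\partial_sh=(R_--\cM R_+)h$, which is~\eqref{eq:mono}. The series
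\[
E_\pm h-\iota h_0=TK_\pm E_\pm h+\iota Sh
\]
and their first derivatives have norm at most $C\|b\|_{\ell^1}$ and degrees at least $\frac32$. For $r\le1$ and $|\theta|\le\pi$,
\[
|\log\xi|^j\le4^jj!\,e^{|\log\xi|/4}\le4^jj!\,e^{\pi/4}r^{-1/4}.
\]
It follows that
\begin{equation}\label{eq:V}
U_h=\sum_\alpha b_\alpha r^\alpha\sin\alpha\theta+V_\epsilon b,
\end{equation}
where $V_\epsilon$ is a bounded operator from $\ell^1$ to $C^1$ of the closed unit half-disc. It is holomorphic in $\epsilon$, and $V_0=0$. For $0<r<1$ the series can be differentiated termwise, so $U_h$ satisfies the equation and~\eqref{eq:BC}.

\emph{Step 2: matching.} The functions $\sin\alpha\theta$ form an orthogonal basis of $L^2(0,\pi)$. Integration by parts shows that the coefficients $x_\alpha$ of a $C^1$ function vanishing at $\theta=0$ satisfy $\sum\alpha^2|x_\alpha|^2<\infty$. The space $Y$ of such sequences embeds compactly in $\ell^1$. Let $M_\epsilon b\in Y$ be the coefficient sequence of $(V_\epsilon b)|_{r=1}$. Then $M_\epsilon$ is a holomorphic family of compact operators on $\ell^1$ with $M_0=0$. By the analytic Fredholm theorem, $1+M_\epsilon$ is invertible outside a discrete set. The same theorem, applied to the weak formulation, shows that outside a discrete set the only $H^1$ solution satisfying~\eqref{eq:BC} and vanishing at $r=1$ is zero.

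Choose $\epsilon\in(0,\rho)$ outside both sets. The function $v_\epsilon|_{r=1}$ is smooth and vanishes at $\theta=0$, so its coefficient sequence $x$ lies in $Y$. Put $b=(1+M_\epsilon)^{-1}x$. Then $b=x-M_\epsilon b\in Y$, so the first sum in~\eqref{eq:V} converges in $H^1$. Thus $U_h$ is a weak solution which agrees with $v_\epsilon$ at $r=1$, and $U_h=v_\epsilon$.

Undoing the scaling translates $L$ by a constant, which is a bounded operation. This gives~\eqref{eq:bound} for the chosen $\epsilon$. The resulting $h$ does not depend on $\epsilon$, since by~\eqref{eq:traces} it is determined by the asymptotic expansion of $v$. As $\epsilon$ can be taken arbitrarily close to $\rho$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $u_\reg$ be the analytic solution with Cauchy data $(f,g)$ given by the Cauchy-Kovalevskaya theorem, and apply Lemma~\ref{lem:conv} to $u-u_\reg$ on a small half-disc. For $p<\infty$, each monomial of $E_\pm h$ has the form $\xi^\lambda\,\xi^{\mu-\lambda_j}\bar\xi^{\,l}X^j$, with $X=\xi^pL$ and $\mu\ge\lambda_j$. By~\eqref{eq:bound}, for every $X\in\C$,
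\[
\sum|c_{\mu lj}|\,\epsilon^{\mu-\lambda_j+l}|X|^j\le C\exp\big(|X|/(4\epsilon^p)\big).
\]
For $p=\infty$ only $j=0$ occurs, and~\eqref{eq:bound} gives convergence directly. The substitution~\eqref{eq:subst} is now holomorphic, so the assertion about $F_\pm$ follows.

In the proof of Theorem~\ref{th:psi} we may take $\widetilde U=U_h$. Then $u^c+U_h$ solves the Helmholtz equation with the analytic Dirichlet data $u_\reg|_\Gamma$. By analytic regularity for the Dirichlet problem~\cite{MN}, it is analytic up to $\Gamma$. Hence $\psi_\reg$ is analytic and~\eqref{eq:psih} is an equality. The series $\Lambda_\pm h$ also satisfy~\eqref{eq:bound}, so $G_D$ and $G_N$ converge in the same way.
\end{proof}

\section{Singularities in higher dimensions}\label{sec:high}

Let $n\ge3$. In Fermi coordinates the Euclidean metric is $dy^2+\mathsf g_y$, with $\mathsf g_y=\mathsf g-2y\,\II+y^2\,\II^2$. Here $\mathsf g$ is the metric of $\Gamma$ and $\II$ is its second fundamental form. Let $H$ be the trace of $\II$, and let $H_\Sigma(t)=(H-\II(\partial_s,\partial_s))|_\Sigma$ be its trace over the directions tangent to $\Sigma$.

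\begin{theorem}\label{th:high}
Let $n\ge3$ and $k\in\C$.
\begin{enumerate}
\item Every solution has an expansion
\[
u-u_\reg\sim\sum_{l\ge0}\sum_{j=0}^l r^{l+1/2}(\log r)^j\phi_{lj}(\theta,t)
\]
with $u_\reg$ and $\phi_{lj}$ smooth. For some smooth $a(t)$ and all $j\ge0$,
\[
\phi_{jj}=\frac{a(t)}{(2j+1)!}\Big(\frac{2H_\Sigma(t)}{\pi}\Big)^j\sin\big(j+\tfrac12\big)\theta .
\]
\item The expansions of all solutions are free of logarithms if and only if $\II$ is flat on $\Sigma$.
\end{enumerate}
\end{theorem}

The proof uses the classical progressing wave expansion. The coefficient $d_0$ below corresponds to the known term of order zero in the symbol of the Dirichlet-to-Neumann map~\cite{LU}.

\begin{lemma}\label{lem:wkb}
Let $\phi$ be the product of $s$ and a positive smooth function on $\Gamma$. Let $\mathbf e=\nabla\phi/|\nabla\phi|$, and let $c=c(t)$ be smooth. There are smooth functions $d_j$, defined on $\Gamma$ near $\Sigma$ and independent of $\alpha\in\{\frac12,\frac32,\dots\}$, such that
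\begin{equation}\label{eq:wkb}
\cD(c\,\phi^\alpha)=\sum_{j\ge0}\frac{d_j\,\phi^{\alpha+j}}{(\alpha+1)\cdots(\alpha+j)}\quad\text{in }\cH,\qquad d_0=ic\,\big(H-\II(\mathbf e,\mathbf e)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho=|\nabla\phi|$. We solve, as formal power series in $y$, the eikonal equation
\[
\Phi_y^2+\mathsf g_y^{-1}(d\Phi,d\Phi)=0,\qquad\Phi|_{y=0}=\phi,\quad\Phi_y|_{y=0}=i\varrho,
\]
and the transport equations
\[
2\nabla\Phi\cdot\nabla A_j+A_j\Delta\Phi=-PA_{j-1}\qquad(j\ge0),
\]
with $A_{-1}=0$, $A_0|_{y=0}=c$, and $A_j|_{y=0}=0$ for $j\ge1$. This is possible because $\varrho\ne0$ near $\Sigma$. We have $\Phi=\varrho(0,t)\xi+O(r^2)$, so the binomial series shows that
\[
A=\sum_{j\ge0}\frac{A_j\,\Phi^{\alpha+j}}{(\alpha+1)\cdots(\alpha+j)}
\]
belongs to $\cA$. It satisfies $PA=0$ and $\tr A=c\phi^\alpha$. Hence $A=E_+(c\phi^\alpha)$, and
\[
\Lambda_+(c\phi^\alpha)=\alpha c\varrho\,\phi^{\alpha-1}+\sum_{j\ge0}\frac{(-i\partial_yA_j)|_{y=0}\;\phi^{\alpha+j}}{(\alpha+1)\cdots(\alpha+j)}.
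\]
At $y=0$, the first transport equation, the formula for the Laplacian, and the $y$-derivative of the eikonal equation give, respectively,
\begin{gather*}
-i\partial_yA_0=\mathbf e\cdot\nabla c+\frac{c\,\Delta\Phi}{2\varrho},\qquad
\Delta\Phi=\Phi_{yy}-iH\varrho+\Delta_\Gamma\phi,\\
\Phi_{yy}=i\varrho\,\II(\mathbf e,\mathbf e)-\mathbf e\cdot\nabla\varrho .
\end{gather*}
The part of $-i\partial_yA_0$ that involves $\II$ is therefore $\frac{ic}2(\II(\mathbf e,\mathbf e)-H)$. The same computation with $-\II$ in place of $\II$ gives $\Lambda_-$. Subtraction yields~\eqref{eq:wkb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:high}]
Lemma~\ref{lem:wkb} with $\phi=s$ verifies the hypothesis of Lemma~\ref{lem:weight}, with $p=1$ and $\delta=H_\Sigma/(2\pi)$. Part 1 follows from Lemma~\ref{lem:exp} and Lemma~\ref{lem:weight} with $\lambda=\frac12$, since $E_\pm-\iota$ raises degrees and $j!\prod_{l=1}^j(l+\frac12)=4^{-j}(2j+1)!$.

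If $\II$ is flat on $\Sigma$, then $Q_+$ and $Q_-$ have the same Taylor coefficients there. So $\cD=0$, and by Lemma~\ref{lem:free} there are no logarithms.

Conversely, suppose that no solution has logarithms. Take $c=1$ and $\phi=s\,e^{\tau\cdot t}$ with $\tau\in\R^{n-2}$. By Lemmas~\ref{lem:free} and~\ref{lem:exp}, $\cD\phi^\alpha=0$ for all $\alpha\in\{\frac12,\frac32,\dots\}$. Divide~\eqref{eq:wkb} by $\phi^\alpha$. Each Taylor coefficient in $s$ involves finitely many $j$, so letting $\alpha\to\infty$ shows that $d_0$ is flat on $\Sigma$. In terms of $W=H\mathsf g-\II$, with indices raised, this says that
\[
W^{ss}+2s\sum_i\tau_iW^{si}+s^2\sum_{i,j}\tau_i\tau_jW^{ij}
\]
is flat on $\Sigma$ for every $\tau$. Hence $W$ is flat on $\Sigma$. Its trace is $(n-2)H$, so $H$ is flat there, and so is $\II=H\mathsf g-W$.
\end{proof}

\section{Consequences for Fourier Continuation}\label{sec:FC}

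The planar solvers in~\cite{AB,ABN} parametrize each boundary arc smoothly by $\cos\sigma$, $0\le\sigma\le\pi$, and approximate the regularized density by trigonometric polynomials. Let $\varphi(\sigma)=\psi\sin\sigma$ be this function on a Dirichlet arc, with the junction at $\sigma=0$.

\begin{corollary}
Let $u$ be singular and $p<\infty$, and put $q=2\lambda+2p-1$. Near $\sigma=0$ the function $\varphi$ is of class $C^{q-1}$ but not $C^q$. For no $\epsilon>0$ can $\varphi$ be approximated uniformly on $[0,\pi]$ by trigonometric polynomials of degree $N$ with error $O(N^{-2q-\epsilon})$.
\end{corollary}

\begin{proof}
The distance $d$ equals $\sigma^2$ times a positive smooth function. By Theorem~\ref{th:psi}, the first nonsmooth term of $\varphi$ is a nonzero multiple of $\sigma^q\log\sigma$. By Videnskii's inequality~\cite[Section 5.1]{BE}, a trigonometric polynomial $T_N$ of degree $N$ satisfies $\|T_N'\|\le CN^2\|T_N\|$ in the uniform norm on $[0,\pi]$. If approximations with the stated error existed, then $\sum_j(T_{2^{j+1}}-T_{2^j})$ would converge in $C^q[0,\pi]$, and $\varphi$ would be of class $C^q$.
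\end{proof}

In the generic case $\lambda=\frac12$, $p=3$ we have $q=6$. The obstruction is therefore weak, which is consistent with the high accuracy reported in~\cite{AB}, but it excludes superalgebraic convergence. For analytic curves and data, Theorem~\ref{th:conv} shows what must be added. The terms of degree at most $N$ in $\psi_\reg$ and in~\eqref{eq:dens} number $O(N^2)$, and they approximate $\psi$ with error $O(e^{-cN})$ on a fixed neighborhood of the junction.

\section{Conclusions}\label{sec:concl}

In every dimension, all solutions of~\eqref{eq:Z} are free of logarithms exactly when the second fundamental form is flat on the junction, or when $n=2$ and $k=0$. In the plane this criterion applies to each singular solution individually. The first occurrence of every power of the logarithm is then explicit, and the expansions converge for analytic curves and data. For $n\ge3$ we have proved only that the expansions are asymptotic; their convergence for analytic boundaries is not settled here.

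\appendix
\section{Appendix: A direct check on the disc}\label{app}

We verify~\eqref{eq:firstlog} without the formal calculus. Let $u>0$ be the first eigenfunction of the unit disc with a Dirichlet arc and a Neumann arc, and let $k^2>0$ be its eigenvalue. Let $s$ be the polar angle measured from a junction, and let $e^{-y}$ be the distance to the center. Then $u$ satisfies~\eqref{eq:BC} and
\[
\Delta_0u+k^2e^{-2y}u=0.
\]
Repeated use of Lemma~\ref{lem:K} gives
\[
u=a\,r^{1/2}\sin\tfrac\theta2+a'r^{3/2}\sin\tfrac{3\theta}2+O(r^2).
\]
Hopf's lemma at the junction excludes $u=O(r^{3/2})$, so $a\ne0$. Put $M(r)=\frac2\pi\int_0^\pi u\sin\frac{7\theta}2\,d\theta$. We integrate by parts in $\theta$ and use $e^{-2y}=1-2r\sin\theta+O(r^2)$, the orthogonality of the sines, and
\[
\int_0^\pi\sin\theta\,\sin\tfrac\theta2\,\sin\tfrac{7\theta}2\,d\theta=\frac1{15}.
\]
The result is
\[
M''+\frac{M'}r-\frac{49M}{4r^2}=\frac{4ak^2}{15\pi}\,r^{3/2}+O(r^2).
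\]
The operator on the left maps $r^{7/2}\log r$ to $7r^{3/2}$. Since $M$ is bounded, variation of constants gives
\[
M(r)=\frac{4ak^2}{105\pi}\,r^{7/2}\log r+O(r^{7/2}).
\]
The change from $z$ to $\xi$ is conformal, so an expansion of $u$ in powers of $z^{1/2}$ and $\bar z^{1/2}$ would give an expansion of $M$ in powers of $r^{1/2}$. No such expansion exists.

The discrepancy with~\cite{AB} comes from Lemma 4.8 of that paper, whose formulas omit logarithms at resonant exponents. For example, that lemma represents $\int_0^A\log|t-\xi|\,dt$ without logarithms, although this integral contains the term $\operatorname{Re}(\xi\log\xi)$.

\end{document}
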